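\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rev}{\operatorname{rev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\seg}[2]{\chi[#1,#2]}

\begin{document}

\title[Nilpotent tridiagonal matrices: a short proof]{A short proof of the classification of nilpotent tridiagonal matrices with entries in $\{-1,0,1\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15B36; Secondary 11A55, 15A18}
\keywords{Bohemian matrices, nilpotent matrices, tridiagonal matrices, folding lemma, anticontinuants}

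\begin{abstract}
Blattner recently proved that the unreduced nilpotent tridiagonal matrices with entries in $\{-1,0,1\}$ are generated from the $1\times1$ zero matrix by two folding operations. We give a shorter, self-contained proof. Let $L$ and $R$ be the characteristic polynomials of such a matrix of size $n\ge2$ with its last, respectively first, row and column deleted. A telescoping sum shows that $(L-1)^2\equiv0$ modulo $(4,\lambda^n)$. Multiplying by $R$ gives $L-R\equiv2\pmod4$, and the shape of a fold is read off from the coefficients of this congruence. The argument also proves Blattner's rigidity theorem modulo $4$. It needs no classification of the solutions modulo $2$, no linearisation and no rank computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification}
Consider an $n\times n$ tridiagonal matrix $M$ with entries in $\{-1,0,1\}$. Let $d=(d_1,\dots,d_n)$ be its diagonal, and put $b_k:=M_{k,k+1}M_{k+1,k}$. The determinant $\det(\lambda-M)$ is a function of $d$ and $b$ alone. A zero among the $b_k$ makes $M$ block triangular, and the blocks can then be tested for nilpotency separately. So the essential case is that of a pair
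\[
(d,b)\in\cC_n:=\{-1,0,1\}^n\times\{-1,1\}^{n-1}.
\]
We use the notation of Blattner \cite{Blattner}. A \emph{pair of size $n$} is an element $p=(d,b)$ of $\ZZ^n\times\ZZ^{n-1}$, and $\chi_p\in\ZZ[\lambda]$ is the characteristic polynomial of any tridiagonal matrix with these data. The nilpotent pairs in $\cC_n$ form the set
\[
\cN_n:=\{p\in\cC_n:\chi_p=\lambda^n\}.
\]

Let $\rev x$ be the sequence $x$ read backwards. A pair $p=(d,b)$ of size $h$ has two \emph{odd folds} $\Phi_\varepsilon(p)$, of size $2h+1$, and two \emph{even folds} $\Psi_\delta(p)$, of size $2h$, indexed by $\varepsilon,\delta\in\{-1,1\}$:
\begin{align*}
\Phi_\varepsilon(p)&:=\bigl((d,\,0,\,\rev d),\ (b,\,\varepsilon,\,-\varepsilon,\,\rev b)\bigr),\\
\Psi_\delta(p)&:=\bigl((d_1,\dots,d_{h-1},\,d_h-\delta,\,d_h+\delta,\,d_{h-1},\dots,d_1),\ (b,\,-1,\,\rev b)\bigr).
\end{align*}
If $p\in\cC_h$, then $\Phi_\varepsilon(p)\in\cC_{2h+1}$ always, whereas $\Psi_\delta(p)\in\cC_{2h}$ if and only if $d_h=0$. The purpose of this note is to give a simpler proof of the main theorem of \cite{Blattner}.

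\begin{theorem}[Classification; {\cite[Theorem~1.1]{Blattner}}]\label{thm:main}
The only element of $\cN_1$ is $((0),())$. For each $h\ge1$, the maps
\begin{align*}
\cN_h\times\{-1,1\}&\longrightarrow\cN_{2h+1}, & (p,\varepsilon)&\longmapsto\Phi_\varepsilon(p),\\
\{(d,b)\in\cN_h:d_h=0\}\times\{-1,1\}&\longrightarrow\cN_{2h}, & (p,\delta)&\longmapsto\Psi_\delta(p)
\end{align*}
are well defined and bijective.
\end{theorem}

\begin{corollary}[Admissible sizes; {\cite[Corollary~1.2]{Blattner}}]\label{cor:sizes}
If $n=1$, or if $3\cdot2^j-1\le n\le2^{j+2}-1$ for some $j\ge0$, then $|\cN_n|=2^{\lfloor\log_2n\rfloor}$. For all other $n$ the set $\cN_n$ is empty.
\end{corollary}

\subsection{Rigidity modulo \texorpdfstring{$4$}{4}}
Our argument uses the equation $\chi_P=\lambda^n$ only modulo $4$ to show that $P$ is a fold. It therefore also recovers the stronger theorem on which \cite{Blattner} is built. For $f\in\ZZ[\lambda]$, let $v(f)$ be the minimum of the $2$-adic valuations of the coefficients of $f$, so that $v(0)=\infty$.

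\begin{theorem}[Rigidity modulo $4$; {\cite[Theorem~1.5]{Blattner}}]\label{thm:mod4}
For $P\in\cC_n$, with $n\ge2$ and $h:=\lfloor n/2\rfloor$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\chi_P\equiv\lambda^n\pmod4$;
\item[(b)] $P$ is a fold of some $p\in\cC_h$ with $\chi_p\equiv\lambda^h\pmod2$.
\end{enumerate}
When they hold, $P$ determines both $p$ and the sign of the fold, and
\begin{equation}\label{eq:descent}
v(\chi_P-\lambda^n)=v(\chi_p-\lambda^h)+1.
\end{equation}
\end{theorem}

\subsection{Overview of the proof}
The difficulty lies in showing that (a) makes $P$ a fold. We do this by comparing $P$ with its own reversal. Let $L$ and $R$ be the characteristic polynomials obtained by deleting the last and the first position of $P$. The proof is the chain
\[
L\equiv1\pmod{2,\lambda^{\lceil n/2\rceil}}
\ \Longrightarrow\ (L-1)^2\equiv0\pmod{4,\lambda^n}
\ \Longrightarrow\ L-R\equiv2\pmod4.
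\]
The first congruence comes from summing the three-term recurrence (Lemma~\ref{lem:mod2}). Squaring it doubles both moduli at once. The last congruence follows on multiplying by $R$, which up to sign is the inverse of $L$ modulo $(4,\lambda^n)$. Up to this point odd and even $n$ are treated alike.

The difference $L-R$ measures how far $P$ is from being a palindrome. If it is congruent to the constant $2$, then the entries of $P$ match in pairs from the outside inwards, until a single mismatch occurs next to the centre (Lemma~\ref{lem:peel}). This is the shape of a fold. For example, the pair $((-1,1,0,1,-1),(-1,1,-1,-1))\in\cN_5$ has $L=\lambda^4-\lambda^3+1$ and $R=\lambda^4-\lambda^3-1$.

\subsection{Relation to previous work}
All three statements above are Blattner's, and so is the idea of working modulo $2$ and then modulo $4$. The case $d=0$ was conjectured by Corless \cite{Corless} and proved in \cite{BlattnerCorless}. An independent proof of that case, which we have not seen, is credited to Shen in \cite{Blattner}.

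The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{Blattner}. It first shows that there is exactly one nilpotent diagonal over $\FF_2$ in each size, and finds a recursion for it \cite[Lemma~2.3]{Blattner}. From the left half of $P$ it then builds an auxiliary fold $Q$, which may lie outside $\cC_n$, and expands $\chi_P$ to first order around $Q$. Finally it determines all linear relations among the partial derivatives of the characteristic polynomial \cite[Lemma~2.4]{Blattner}, and deduces that $P\equiv Q\pmod4$. The present proof uses neither of these two lemmas, nor the auxiliary fold, nor the expansion.

Our ingredients have the following antecedents. Lemma~\ref{lem:fold} is the folding lemma \cite{MendesFrance,vdPShallit}, in the form and with essentially the proof given in \cite{Blattner}. The short deductions of Theorem~\ref{thm:main} and of \eqref{eq:descent}, once $P$ is known to be a fold, also follow that paper. The identity \eqref{eq:S} is a compact form of the relations of Baum and Sweet \cite{BaumSweet} and of Wang and Massey \cite{WangMassey} for continued fractions over $\FF_2$ with linear partial quotients; see \cite{AHN}. Blattner derives these relations from a quadratic identity and uses them to prove uniqueness. We obtain them by telescoping, and need only the divisibility that they imply.

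For continued fractions of rational numbers, the difference $L-R$ is the \emph{anticontinuant} of Smith \cite{Smith}. He uses it to convert a quadratic congruence into symmetry of the outer partial quotients, and he treats the congruence $(x\pm1)^2\equiv0$ in \cite[Section~4.2]{Smith}. Lemma~\ref{lem:peel} and Step~2 of Section~\ref{sec:rigidity} are polynomial analogues of that method, with degrees in place of his size estimates. What is new here is the observation that nilpotency forces such a quadratic congruence modulo $4$, and the resulting route to the classification. No result from the papers cited is assumed below.

\section{Preliminaries}

\subsection{Continuants}
Fix a pair $P=(d,b)$ of size $n$. Let $\seg ij$ be the characteristic polynomial of the pair $((d_i,\dots,d_j),(b_i,\dots,b_{j-1}))$, and set $\seg i{i-1}:=1$ and $\seg i{i-2}:=0$. For $j\ge i-1$ this polynomial is monic of degree $j-i+1$. We put
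\[
L:=\seg1{n-1},\qquad R:=\seg2n,\qquad \pi:=b_1\cdots b_{n-1}.
\]
Reversing a pair does not change its characteristic polynomial. Expanding a tridiagonal determinant along its last row, along its first row, or along its first $k$ rows gives the standard formulas
\begin{align}
\seg ij&=(\lambda-d_j)\,\seg i{j-1}-b_{j-1}\,\seg i{j-2},\label{eq:last}\\
\seg ij&=(\lambda-d_i)\,\seg{i+1}j-b_i\,\seg{i+2}j,\label{eq:first}\\
\chi_P&=\seg1k\,\seg{k+1}n-b_k\,\seg1{k-1}\,\seg{k+2}n.\label{eq:cut}
\end{align}
Here $1\le i\le j\le n$ and $1\le k<n$, and the last terms of \eqref{eq:last} and \eqref{eq:first} are zero when $i=j$. By \eqref{eq:last}, the expression $\seg1{k-1}\seg2k-\seg1k\seg2{k-1}$ is multiplied by $b_k$ when $k$ increases by one. It equals $1$ for $k=1$, so we obtain Cassini's identity
\begin{equation}\label{eq:cassini}
LR-\chi_P\,\seg2{n-1}=\pi.
\end{equation}

\subsection{Folding}

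\begin{lemma}[Folding]\label{lem:fold}
If a pair $P$ of size $n$ is a fold of a pair $p$ of size $h$, then $\chi_P=\lambda^{n-2h}\chi_p^2$.
\end{lemma}

\begin{proof}
Put $q:=\chi_p$, and let $r$ be the characteristic polynomial of $p$ without its last position. We apply \eqref{eq:cut}, with $k=h+1$ to an odd fold and with $k=h$ to an even fold. Evaluating the factors by \eqref{eq:last} and reversal, we find
\[
\chi_{\Phi_\varepsilon(p)}=(\lambda q-\varepsilon r)\,q+\varepsilon qr=\lambda q^2,\qquad
\chi_{\Psi_\delta(p)}=(q+\delta r)(q-\delta r)+r^2=q^2.\qedhere
\]
\end{proof}

\subsection{The situation modulo \texorpdfstring{$2$}{2}}

\begin{lemma}[Divisibility]\label{lem:mod2}
Let $P\in\cC_n$ satisfy $\chi_P\equiv\lambda^n\pmod2$. Then $\lambda^{\lceil n/2\rceil}$ divides $L-1$ in $\FF_2[\lambda]$.
\end{lemma}

\begin{proof}
We work in $\FF_2[\lambda]$, and let $S$ be the linear map with $S(\lambda^j)=\lambda^{\lceil j/2\rceil}$ for all $j\ge0$. Since $f(\lambda)^2=f(\lambda^2)$, we have $S(f^2)=f$ and $S(\lambda f^2)=\lambda f$ for every $f$. Write $\ell_k:=\seg1k$, so that $\ell_k+\ell_{k-2}=(\lambda+d_k)\ell_{k-1}$ by \eqref{eq:last}. Then
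\[
S(\ell_k\ell_{k-1}+\ell_{k-1}\ell_{k-2})=S\bigl((\lambda+d_k)\ell_{k-1}^2\bigr)=(\lambda+d_k)\ell_{k-1}=\ell_k+\ell_{k-2}.
\]
Sum this over $1\le k\le n$. Both sides telescope, and as $\ell_0=1$ and $\ell_{-1}=0$ the result is
\begin{equation}\label{eq:S}
S(\chi_PL)=\chi_P+L+1.
\end{equation}
Here $\chi_P=\lambda^n$, and $S$ takes multiples of $\lambda^n$ to multiples of $\lambda^{\lceil n/2\rceil}$. The lemma follows.
\end{proof}

\subsection{Anticontinuants}
In the next proof we use the fact that $-1$, $0$ and $1$ are distinct modulo $4$.

\begin{lemma}[Symmetry]\label{lem:peel}
Let $P=(d,b)\in\cC_n$ with $n\ge2$, put $h:=\lfloor n/2\rfloor$, and suppose that $L-R\equiv2\pmod4$. Then $d_k=d_{n+1-k}$ and $b_k=b_{n-k}$ for $1\le k<h$. Furthermore,
\[
d_{h+1}=-d_h\ne0\quad\text{if $n$ is even},\qquad
d_{h+2}=d_h\ \text{ and }\ b_{h+1}=-b_h\quad\text{if $n$ is odd}.
\]
\end{lemma}

\begin{proof}
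We use induction on $n$. For $n=2$ we have $L-R=d_2-d_1$, and for $n=3$ we have $L-R=(d_3-d_1)(\lambda-d_2)+b_2-b_1$. In both cases the claim is immediate. For $n\ge4$, expand $L$ by \eqref{eq:first} and $R$ by \eqref{eq:last}:
\[
L-R=(d_n-d_1)\,\seg2{n-1}+b_{n-1}\,\seg2{n-2}-b_1\,\seg3{n-1}.
\]
The three continuants are monic of degrees $n-2$, $n-3$ and $n-3$, all positive, whereas $L-R$ is constant modulo $4$. So the coefficient of $\lambda^{n-2}$ gives $d_n=d_1$, and the coefficient of $\lambda^{n-3}$ then gives $b_{n-1}=b_1$. What remains is
\[
b_1\bigl(\seg2{n-2}-\seg3{n-1}\bigr)\equiv2\pmod4.
\]
As $b_1=\pm1$, this is the hypothesis of the lemma for the pair formed by the positions $2,\dots,n-1$, and the induction hypothesis supplies the other equalities.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:mod4}}\label{sec:rigidity}
Let $P=(d,b)\in\cC_n$ satisfy (a).

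\emph{Step 1: squaring.} By Lemma~\ref{lem:mod2}, $L-1=\lambda^{\lceil n/2\rceil}f+2g$ for some $f,g\in\ZZ[\lambda]$. Hence
\[
(L-1)^2\equiv0\pmod{4,\lambda^n}.
\]

\emph{Step 2: multiplication by $R$.} By \eqref{eq:cassini} and (a) we have $LR\equiv\pi\pmod{4,\lambda^n}$, and so
\[
0\equiv R\,(L-1)^2\equiv\pi L-2\pi+R\pmod{4,\lambda^n}.
\]
Since $L$ and $R$ are monic of degree $n-1\ge1$, the polynomial $\pi L-2\pi+R$ has degree less than $n$, and therefore vanishes modulo $4$. Its coefficient of $\lambda^{n-1}$ is $\pi+1$. Thus
\[
\pi=-1\qquad\text{and}\qquad L-R\equiv2\pmod4.
\]

\emph{Step 3: the central entry.} Lemma~\ref{lem:peel} now gives all the equalities that define a fold, except for the value of the central entry. If $n$ is even, that entry is $b_h$, and $-1=\pi=b_h(b_1\cdots b_{h-1})^2=b_h$. If $n$ is odd, it is $d_{h+1}$; the trace $d_{h+1}+2(d_1+\dots+d_h)$ is even by (a), so $d_{h+1}=0$. Hence
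\begin{equation}\label{eq:parent}
\begin{aligned}
P&=\Psi_{d_{h+1}}(p), & p&:=((d_1,\dots,d_{h-1},0),(b_1,\dots,b_{h-1})), &&\text{if $n$ is even},\\
P&=\Phi_{b_h}(p), & p&:=((d_1,\dots,d_h),(b_1,\dots,b_{h-1})), &&\text{if $n$ is odd}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:fold}, $\lambda^{n-2h}\chi_p^2\equiv\lambda^n\pmod2$, so that $\chi_p\equiv\lambda^h\pmod2$. This proves (b).

Conversely, assume (b). The definitions of the folds show that $p$ and the sign must be those in \eqref{eq:parent}, so they are unique. Write $\chi_p=\lambda^h+2u$ with $u\in\ZZ[\lambda]$ and $\deg u<h$. Lemma~\ref{lem:fold} gives
\[
\chi_P-\lambda^n=4u\cdot\lambda^{n-2h}(\lambda^h+u).
\]
This implies (a). It also implies \eqref{eq:descent}, because multiplication by a monic polynomial preserves $v$.\qed

\subsection{Proof of Theorem~\ref{thm:main} and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
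The assertion about $\cN_1$ is clear. The two maps are well defined by Lemma~\ref{lem:fold}, and they are injective because \eqref{eq:parent} recovers $p$ and the sign. If $P\in\cN_n$ with $n\ge2$, then Steps 1--3 express $P$ as a fold of the pair $p\in\cC_h$ in \eqref{eq:parent}, whose last diagonal entry is $0$ when $n$ is even. Since $\chi_p$ is monic and $\lambda^{n-2h}\chi_p^2=\lambda^n$, we have $p\in\cN_h$. So both maps are surjective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
The pairs in $\cN_2$ have diagonal $\pm(1,-1)$, and those in $\cN_1$ and $\cN_3$ have zero diagonal. The diagonal of a fold of a pair of size at least $2$ begins and ends with the first diagonal entry of that pair. By induction, a pair in $\cN_h$ therefore has a non-zero last diagonal entry exactly when the binary expansion of $h$ starts with $10$. By Theorem~\ref{thm:main}, appending a binary digit to $h$ doubles $|\cN_h|$, with one exception: appending $0$ to an expansion that starts with $10$ gives the empty set. Among the integers with $j+2$ binary digits, those that never meet this exception run from $101\cdots1_2=3\cdot2^j-1$ to $2^{j+2}-1$, and for each of them $|\cN_n|=2^{j+1}$.
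\end{proof}

\end{document}
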